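\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\fD{\mathfrak{D}}
\def\d{{\,\rm d}}
\newcommand\1{{\ensuremath{\mathds 1}}}

\title[The ionization conjecture for critical points]{The ionization conjecture for critical points in Thomas-Fermi-Dirac-von Weizs\"acker theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a positive solution of the Thomas-Fermi-Dirac-von Weizs\"acker equation with $K$ nuclei of total charge $Z$ carries at most $Z+C(K+k)$ electrons, where $k$ is its Morse index. In particular the ionization bound, known so far for global minimizers, holds for all local minimizers. For molecules the linear dependence on $k$ is optimal. For atoms we improve it to $k/\log k$, which is optimal up to a factor $\sqrt{\log k}$. The main tool is a version of Earnshaw's theorem, in the form of a local identity for the second variation.
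\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The negative ions found in nature carry very few extra electrons. The {\em ionization conjecture} expresses this fact by asserting that $K$ nuclei of total charge $Z$ bind no more than $Z+CK$ electrons. In many-body Schr\"odinger theory Lieb \cite{Lieb} obtained the bound $2Z+K$, and the conjectured bound for strictly bound ground states is the subject of the recent preprint \cite{OpenAI}. Among the approximate theories, the conjecture was settled by Benguria and Lieb \cite{BL} in Thomas-Fermi-von Weizs\"acker theory and by Solovej \cite{Sol03} for Hartree-Fock atoms.

This paper is about the Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) functional
$$
\cE(\rho)=\int_{\R^3}\Big(c^{\rm W}|\nabla\sqrt\rho|^2+c^{\rm TF}\rho^{5/3}-c^{\rm D}\rho^{4/3}-V\rho\Big)+\fD(\rho),
$$
where $c^{\rm W},c^{\rm TF},c^{\rm D}$ are fixed positive constants and
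$$
V(x)=\sum_{j=1}^K\frac{Z_j}{|x-R_j|},\qquad \fD(f)=\frac12\iint\frac{f(x)f(y)}{|x-y|}\d x\d y .
$$
The positions $R_j\in\R^3$ are distinct, the charges $Z_j>0$ are arbitrary, and $Z=\sum_jZ_j$. The number of electrons is $N=\int\rho$.

Minimizers at fixed $N$ exist for $N\le Z$ by Lions \cite{Lions}, and for $N$ slightly larger than $Z$ by Le Bris \cite{LeBris}. Nonexistence for large $N$ was first shown by Lu and Otto \cite{LO} for $Z=0$ and by Nam and Van Den Bosch \cite{NV} for small $Z$. Frank, Nam and Van Den Bosch \cite{FNV} then proved that atomic minimizers satisfy $N\le Z+C$. For molecules, S. Wu \cite{Wu} recently obtained $N\le Z+C_K$, and Chen and Y. Wu \cite{CW} obtained $N\le Z+CK$.

All these bounds concern {\em global} minimizers. They leave open whether a highly charged ion can exist as a metastable state, protected against fission by an energy barrier. The question is specific to the nonconvex theory: without Dirac's term, every positive solution of the Euler-Lagrange equation is a global minimizer.

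By a {\em solution} we mean a function $0\le u\in H^1(\R^3)$, $u\not\equiv0$, such that for some $\mu\in\R$ and with $\rho=u^2$,
\begin{equation}\label{eq:EL}
-c^{\rm W}\Delta u+\Big(\tfrac53c^{\rm TF}u^{4/3}-\tfrac43c^{\rm D}u^{2/3}-V+\rho*|x|^{-1}+\mu\Big)u=0 .
\end{equation}
Let $Q$ be one half of the Hessian at $u$ of $v\mapsto\cE(v^2)+\mu\int v^2$, defined on the real space $H^1(\R^3)$. The {\em Morse index} $k$ of $u$ is the supremum of the dimensions of the subspaces of $\{h:\int uh=0\}$ on which $Q$ is negative definite. A local minimizer at fixed $N$, with respect to the $H^1$-norm of $\sqrt\rho$, is a solution with $k=0$.

Our main result is

\begin{theorem}[Ionization bound]\label{thm:main}
There is a constant $C$, depending only on $c^{\rm W},c^{\rm TF},c^{\rm D}$, such that for all $K$, all nuclear charges and all nuclear positions, every solution of \eqref{eq:EL} satisfies
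$$N\le Z+C(K+k).$$
In particular, every local minimizer satisfies $N\le Z+CK$.
\end{theorem}

The case $k=0$ contains the ionization bounds of \cite{FNV,Wu,CW}. The argument of \cite{FNV} cuts the density into two pieces and sends one of them to infinity, and this comparison is not available for a local minimizer. We use only the equation and the second variation.

We first show that, away from the nuclei, the excess charge is carried by lumps of bounded mass, outside of which $u$ decays by tunneling. A lump of low density is unstable because of Dirac's term. The difficulty comes from lumps of high density, which may be stable on their own and may sit in electrostatic equilibrium between two ions. For point charges, such equilibria are unstable by Earnshaw's theorem \cite{Earnshaw}. In Lemma \ref{lem:earnshaw} we sum $Q$ over three localized translations and find that the Coulomb interaction cancels exactly. What remains is a local quadratic form, which is negative on functions that vary only across the tunneling regions. Summing a second variation over a family of vector fields is a familiar device in geometry, see for instance \cite{LS}.

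A single nucleus cannot hold lumps in this way, and the bound improves.

\begin{theorem}[Atoms]\label{thm:atom}
There is a constant $C$, depending only on $c^{\rm W},c^{\rm TF},c^{\rm D}$, such that for $K=1$ and all $Z>0$, every solution of finite Morse index satisfies
$$N\le Z+C+\frac{Ck}{\log(k+2)} .$$
\end{theorem}

One might hope that $N\le Z+CK$ holds for all solutions, as it does without Dirac's term. This is false, even for atoms.

\begin{theorem}[Optimality]\label{thm:opt}
There are constants $c,C,Z_0>0$ with the following properties.

{\rm(i)} Let $K=2$, $Z_1=Z_2=Z_0$ and $n\ge1$. If $|R_1-R_2|$ is large enough, there is a solution with $N\ge Z+cn$ and $k\le Cn$.

{\rm(ii)} Let $K=1$. If $Z$ is small enough, there is a solution with $N\ge \exp(cZ^{-2/3})$ and $k\le CN(\log N)^{3/2}$.
\end{theorem}

Thus the linear dependence on $k$ in Theorem \ref{thm:main} is optimal. For atoms, the largest excess charge of solutions of index at most $k$, taken over all $Z$, lies between $ck/(\log k)^{3/2}$ and $Ck/\log k$ when $k$ is large. We have not determined the exact power of the logarithm. Our examples use small nuclear charges, and we do not know whether a fixed atom has solutions with arbitrarily large $N$.

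\subsection*{Organization}
Section \ref{sec:examples} contains the proof of Theorem \ref{thm:opt} and is independent of the rest. In Section \ref{sec:apriori} we derive pointwise estimates for arbitrary solutions. In Section \ref{sec:cover} we locate the lumps and count those of low density. The remaining lumps are counted in Section \ref{sec:earnshaw}. Section \ref{sec:force} treats the balance of forces in an atom, and Theorems \ref{thm:main} and \ref{thm:atom} are proved in Section \ref{sec:proof}.

\subsection*{Notations}
By scaling we may assume that $c^{\rm W}=1$ and $c^{\rm D}=3/4$. This multiplies $N$ and all $Z_j$ by the same constant and does not change $k$. With $a=\frac53c^{\rm TF}$, equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:W}
\Delta u=Wu,\qquad W=w+au^{4/3}-u^{2/3},\qquad w=\mu+\rho*|x|^{-1}-V,
\end{equation}
and
$$
Q(h)=\int\big(|\nabla h|^2+(W+\gamma)h^2\big)+4\fD(uh),\qquad \gamma=\tfrac43au^{4/3}-\tfrac23u^{2/3}.
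$$
By elliptic regularity, $u$ is continuous, strictly positive, smooth away from the nuclei, and tends to zero at infinity. We write $\psi=\log u$ and $d(x)=\min_j|x-R_j|$. The letters $c,C$ stand for positive constants depending only on $a$. Other dependences are shown by subscripts.

\section{Solutions with large excess charge}\label{sec:examples}

In this section we prove Theorem \ref{thm:opt} by a Lyapunov-Schmidt reduction in the manner of \cite{FW}. For Schr\"odinger-Poisson equations with external potentials, solutions with several bumps appear in \cite{RV} and solutions concentrating on circles in \cite{BDM}. Large ring-shaped equilibria of the liquid drop model are constructed in \cite{DMZ}.

The substitution $u(x)=\eps^{3/2}v(\eps^{1/2}x)$, $\mu=\eps m$, $V(x)=\eps^2\cV(\eps^{1/2}x)$ turns \eqref{eq:W} into $S(v)=0$, where
$$
S(v)=-\Delta v+\big(m+\eps(\Phi_v-\cV+a|v|^{4/3})\big)v-v_+^{5/3},\qquad \Phi_v=v^2*|y|^{-1}.
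$$
We have $N=\eps^{3/2}\int v^2$, and a charge $z$ in $\cV$ corresponds to a charge $\eps^{3/2}z$ in $V$.

For $\nu=2,3$, let $U_\nu$ be the positive radial solution of $-\Delta U+U=U^{5/3}$ in $H^1(\R^\nu)$, and let $M_\nu=\int U_\nu^2$. This function and its first two derivatives are $O(e^{-|y|})$. The kernel of $-\Delta+1-\frac53U_\nu^{2/3}$ in $L^2$ is spanned by the $\partial_iU_\nu$, see \cite{Kwong,CGNT}. Let $0\le\theta\le1$ be a smooth radial function, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. We consider two configurations.

\medskip\noindent{\bf The chain.} Let $\cV=z|y|^{-1}+z|y-De_3|^{-1}$ with $z=M_3/2$. Given $p_0<\dots<p_{n+1}$ with $p_{i+1}-p_i\ge n/\eps$, we put $\Gamma=\{p_ie_3\}_i$ and
$$
U=\sum_iU_3(\cdot-p_ie_3),\qquad Y_i=(\theta\,\partial_3U_3)(\cdot-p_ie_3),\qquad m=m_0=1 .
$$

\noindent{\bf The ring.} Let $\cV=|y|^{-1}$ and $\xi=((y_1^2+y_2^2)^{1/2}-R,\,y_3)$, where $R$ is such that $\tau:=2M_2\,\eps\log R\in[\frac12,\frac34]$. Let $\Gamma$ be the circle $\{\xi=0\}$ and let $y_*\in\Gamma$. We put
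$$
U=\theta(2\xi/R)U_2(\xi),\qquad Y_0=(\theta\,\partial_1U_2)(\xi),
$$
$$
m=1-\eps\Phi_v(y_*),\qquad m_0=1+\eps\big(\Phi_U-\Phi_U(y_*)\big).
$$
Note that here $m$ depends on the unknown $v$.

\medskip
All functions in this section are invariant under rotations about the $y_3$-axis, and for the ring they are also even in $y_3$. We work in the Banach space of such continuous functions with the norm $\|f\|=\sup e^{d_\Gamma/4}|f|$, where $d_\Gamma=\dist(\cdot,\Gamma)$.

\begin{lemma}\label{lem:LS}
For every small $\delta>0$ there is an $\eps_\delta>0$, independent of $n$ and $D$, such that for $\eps\le\eps_\delta$ there are $v$ and $\beta_i\in\R$ with
$$S(v)=\sum_i\beta_iY_i,\qquad \|v-U\|+\max_i|\beta_i|\le\delta .$$
They depend continuously on $(p_i)$, respectively on $R$.
\end{lemma}

\begin{proof}
In both cases $U\le Ce^{-d_\Gamma/2}$. If $|f|\le e^{-d_\Gamma/2}$, then $\Psi=f*|y|^{-1}$ satisfies
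\begin{equation}\label{eq:Psi}
|\Psi|\le C\ \ \text{(chain)},\qquad \eps|\Psi|+|\nabla\Psi|\le C\ \ \text{(ring)}.
\end{equation}
For the ring we also have $\Phi_U(y_*)=2M_2\log R+O(1)$, because a circle of unit line density creates the potential $2\log(R/s)+O(1)$ at distance $s\le R/2$. Hence $m_0\ge1/5$ and $|m_0-1|\le C\eps d_\Gamma$. The kernel of $G=(-\Delta+m_0)^{-1}$ is therefore at most $e^{-|y-y'|/\sqrt5}/|y-y'|$, so $G$ and $G\cV$ are uniformly bounded on our space.

We claim that for small $\eps$ and every $f$, the problem
\begin{equation}\label{eq:lin}
\phi-\tfrac53GU^{2/3}\phi-\sum_i\beta_iGY_i=f,\qquad \int Y_i\phi=0\quad\forall i
\end{equation}
has a unique solution, and that $\|\phi\|+\max|\beta_i|\le C\|f\|$. Since $GU^{2/3}$ is compact, it suffices to prove the estimate. If it fails, there is a sequence with $\eps\to0$, $\|f\|\to0$ and $\|\phi\|+\max|\beta_i|=1$. The functions $\phi-f$ are bounded in $C^1$. Centering at arbitrary points of $\Gamma$ and passing to a subsequence, we obtain a decaying solution of
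$$(-\Delta+1-\tfrac53U_\nu^{2/3})\phi_\infty=\beta\,\theta\,\partial U_\nu\quad\text{in }\R^\nu,$$
where $\partial U_\nu$ means $\partial_3U_3$ or $\partial_1U_2$. Testing with $\partial U_\nu$ gives $\beta=0$. Then the symmetry and the orthogonality condition give $\phi_\infty=0$. Thus $\max|\beta_i|\to0$, and $\phi\to0$ uniformly at bounded distance from $\Gamma$. It follows that $\|U^{2/3}\phi\|\to0$, and then $\|\phi\|\to0$ by \eqref{eq:lin}. This is a contradiction.

With $v=U+\phi$, we have to solve \eqref{eq:lin} for $f=G\mathcal N(\phi)$, where
\begin{align*}
\mathcal N(\phi)={}&(\Delta U-m_0U+U^{5/3})+(v_+^{5/3}-U^{5/3}-\tfrac53U^{2/3}\phi)\\
&-(m+\eps\Phi_v-m_0)v+\eps(\cV-a|v|^{4/3})v .
\end{align*}
The norm of the first bracket is $O(\eps)$. For the chain, $m+\eps\Phi_v-m_0=\eps\Phi_v$. For the ring it equals $\eps(\Psi-\Psi(y_*))$ with $\Psi=(v^2-U^2)*|y|^{-1}$, which is at most $C\|\phi\|\min\{\eps d_\Gamma,1\}$ in absolute value. By \eqref{eq:Psi} we find that $\|G\mathcal N(0)\|\le C\eps$, and that $G\mathcal N$ has Lipschitz constant at most $C(\delta^{2/3}+\eps)$ on $\{\|\phi\|\le\delta\}$. The contraction principle gives the solution and its continuity in the parameters.
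\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $v$ be as in Lemma \ref{lem:LS}. We write $o(1)$ for quantities that are small when $\delta$ and $\eps$ are small. By elliptic regularity $v\in H^2$, and $\nabla v$ decays exponentially in $d_\Gamma$ away from the nuclei. Moreover $m\ge1/5$.

Suppose that all $\beta_i$ vanish. Testing the equation with $v_-$ shows that $v\ge0$, so $v$ gives a solution of \eqref{eq:W}. After rescaling, $Q$ is bounded below by the form of $-\Delta+\frac15-\eps\cV-\frac53v^{2/3}$. The Cwikel-Lieb-Rozenblum bound \cite[Chapter 4]{LiSe} then gives
\begin{equation}\label{eq:CLR}
k\le C\int\Big[\eps\cV+\tfrac53v^{2/3}-\tfrac15\Big]_+^{3/2}\le\begin{cases}Cn&\text{(chain)},\\ CR&\text{(ring)}.\end{cases}
\end{equation}
It remains to choose the parameters so that the $\beta_i$ vanish.

\medskip\noindent{\bf The ring.} Integration by parts gives
\begin{align*}
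\int S(v)(2y\cdot\nabla v+3v)={}&2\int|\nabla v|^2-\frac34\int v_+^{8/3}+\eps\fD(v^2)\\
&+\eps\int\Big(\frac65a|v|^{10/3}-\cV v^2\Big).
\end{align*}
The Pohozaev identity in $\R^2$ reads $\int U_2^{8/3}=\frac43M_2$. Testing $S(v)=\beta_0Y_0$ with $v$, we get $\int|\nabla v|^2=2\pi R(\frac13M_2+o(1))$. Also $\eps\fD(v^2)=2\pi R(\frac12\tau M_2+o(1))$. Hence
$$
\beta_0\int Y_0(2y\cdot\nabla v+3v)=2\pi RM_2\Big(\frac\tau2-\frac13+o(1)\Big).
$$
After an integration by parts, the integral on the left is seen to be $4\pi R^2(\int\theta(\partial_1U_2)^2+o(1))>0$. So $\beta_0$ has opposite signs at $\tau=\frac12$ and $\tau=\frac34$, and it vanishes in between. The resulting solution has $Z=\eps^{3/2}$, while $N$ is of order $\eps^{3/2}R$ and $\log R$ is of order $1/\eps$. Together with \eqref{eq:CLR} this proves (ii).

\medskip\noindent{\bf The chain.} Fix $\delta$ and $\eps$ small, independently of $n$, and put $Z_0=\eps^{3/2}z$. Let $t_0=0$, $t_{n+1}=1$ and $p_i=Dt_i$ for $1\le i\le n$. We let the parameters vary in the set
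$$
|p_0|\le1,\qquad |p_{n+1}-D|\le1,\qquad t_{i+1}-t_i\ge\kappa\quad(0\le i\le n),
$$
with $\kappa=\kappa(n)$ to be chosen. The error terms below refer to $D\to\infty$ at fixed $n$.

The planes halfway between consecutive points of $\Gamma$ divide $\R^3$ into regions $\Sigma_0,\dots,\Sigma_{n+1}$. We multiply the equation by $\partial_3v$ and integrate over $\Sigma_i$. The boundary terms are exponentially small, so
$$
F_i:=\frac2\eps\beta_i\int Y_i\,\partial_3v=-\int_{\Sigma_i}v^2\,\partial_3(\Phi_v-\cV)+O(D^{-3}).
$$
Since $\int Y_i\partial_3v>0$, we need a zero of $(F_i)_i$. Let $q_i=\int_{\Sigma_i}v^2$ for $1\le i\le n$, and $q_i=\int_{\Sigma_i}v^2-z$ for $i=0,n+1$. Then $q_i\in[M_3/4,2M_3]$. The force of $v^2\1_{\Sigma_i}$ on itself is zero, and therefore
\begin{equation}\label{eq:Fi}
D^2F_i=\sum_{j\ne i}\frac{q_iq_j\sgn(i-j)}{(t_i-t_j)^2}+O(D^{-1}),\qquad1\le i\le n .
\end{equation}
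Moreover $F_0=z\int_{\Sigma_0}v^2\partial_3|y|^{-1}+O(D^{-2})$. By Newton's theorem this has the sign of $-p_0$ when $|p_0|=1$. Likewise $F_{n+1}$ has the sign of $D-p_{n+1}$ when $|p_{n+1}-D|=1$.

We now deform linearly $F_0$ to $-p_0$, $F_{n+1}$ to $D-p_{n+1}$, each $q_j$ to $M_3$, and the remainder in \eqref{eq:Fi} to zero. At any zero along this homotopy, the numbers
$$\sum_{i\le l<j}\frac{q_iq_j}{(t_j-t_i)^2},\qquad l=0,\dots,n,$$
agree up to $O(D^{-1})$. The one belonging to the largest gap $t_{l+1}-t_l$ is at most $Cn^4$. Hence all gaps are at least $cn^{-2}$. If $\kappa$ is smaller than this, no zero lies on the boundary. At the end of the homotopy, \eqref{eq:Fi} is a multiple of the gradient of the strictly convex function $\sum_{i<j}(t_j-t_i)^{-1}$. Its unique critical point has gaps at least $cn^{-2}$ as well, so the Brouwer degree is $\pm1$. Thus $(F_i)_i$ has a zero. There $N-Z=\eps^{3/2}\sum_iq_i\ge cn$, and (i) follows from \eqref{eq:CLR}.
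\end{proof}

\section{A-priori estimates}\label{sec:apriori}

In the rest of the paper, $u$ is a solution with $N>Z$ and $k<\infty$. For Lipschitz functions $f$ with compact support away from the nuclei, \eqref{eq:W} gives
\begin{align}
\int\rho|\nabla f|^2&=\int\big(|\nabla(uf)|^2+W\rho f^2\big),\label{eq:gsr}\\
Q(uf)&=\int\rho\big(|\nabla f|^2+\gamma f^2\big)+4\fD(\rho f).\label{eq:Quf}
\end{align}
In particular $-\Delta+W\ge0$ on functions with such a support. Since $W\to\mu$ at infinity, it follows that $\mu\ge0$.

The first lemma adapts maximum principle arguments from Thomas-Fermi-von Weizs\"acker theory \cite{BL,Sol90}.

\begin{lemma}\label{lem:global}
There are constants $C,C_0$ such that $u\le C$ and $-C_0d^{-2}\le w\le C$ on $\{d\ge1\}$.
\end{lemma}

\begin{proof}
Let $g=w+\frac a2u^{4/3}$. Away from the nuclei we have $\Delta w=-4\pi\rho$ and $\Delta u^{4/3}\ge\frac43u^{4/3}W$. Hence
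$$
\Delta g\ge\frac{2a}3u^{4/3}\Big(g+\frac a2u^{4/3}-\Big(1+\frac{6\pi}a\Big)u^{2/3}\Big)\ge\frac{2a}3u^{4/3}(g-C_1)
$$
for a constant $C_1$. Since $g\to-\infty$ at the nuclei and $g\to\mu$ at infinity, we get $g\le\max\{C_1,\mu\}$. If $\mu\ge C_1$, this implies $\rho*|x|^{-1}\le V$, and averaging over large spheres gives $N\le Z$. Therefore $g\le C_1$, and only the lower bound on $w$ remains to be shown.

Let $r=d(x)/2\ge1/2$ and $\theta(y)=[1-|y-x|/r]_+$. Let $\eta$ be the multiple of $\theta^2$ with $\int\eta^2=1$. By Newton's theorem,
\begin{align*}
w(x)-\int\eta^2w&=\iint_{|z-x|>|y-x|}\rho(y)\eta(z)^2\Big(\frac1{|y-x|}-\frac1{|z-x|}\Big)\d y\d z\\
&\ge\frac cr\int\rho\theta^6 .
\end{align*}
On the other hand, $-\Delta+W\ge0$ gives
$$
\int\eta^2w\ge-\int|\nabla\eta|^2-a\int\eta^2\rho^{2/3}\ge-Cr^{-2}-Cr^{-3}\int(\rho\theta^6)^{2/3}.
$$
Adding the two bounds and using Young's inequality, we obtain $w(x)\ge-C(r^{-2}+r^{-4})$.
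\end{proof}

On $\{d\ge1\}$ we define
$$
\omega=w+(C_0+1)d^{-2},\qquad \ell=\omega^{-1/2},\qquad q=d/\ell .
$$
Then $c\le\ell\le d$ and $|w|\le C\omega$. The next lemma shows that $\ell$ is the length on which the solution varies.

\begin{lemma}\label{lem:local}
Let $d(x)\ge2$. Then
\begin{equation}\label{eq:green}
\int_{B(x,d(x)/4)}\frac{\rho(y)}{|x-y|}\d y\le C\omega(x).
\end{equation}
If $A>0$ and $0<r\le\min\{d(x)/16,A\ell(x)\}$, then on $B(x,r)$ we have
$$
r^2|w|+r^3|\nabla w|+r^3u+r|\nabla\psi|\le C_A .
$$
\end{lemma}

\begin{proof}
The function $\tilde w=w+4C_0d(x)^{-2}$ is nonnegative on $B(x,d(x)/2)$. It satisfies $-\Delta\tilde w=4\pi\rho$ there, and $\tilde w(x)\le C\omega(x)$. Comparison with the Green function of this ball gives \eqref{eq:green}.

For $r$ below any constant depending on $A$, the second claim follows from Lemma \ref{lem:global}, Harnack's inequality and interior gradient estimates. So let $r$ be large, and write $B_s=B(x,s)$. By \eqref{eq:green} and the weak Harnack inequality \cite[Theorem 8.18]{GT} for $\tilde w$,
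$$
\int_{B_{4r}}\rho\le C_Ar^{-1},\qquad\int_{B_{4r}}|w|^{5/2}\le C_Ar^{-2}.
$$
The first bound and Harnack's inequality on unit balls show that $au^{2/3}\le1/2$ on $B_{7r/2}$. Let $\theta$ be a cut-off function supported in this ball and equal to $1$ on $B_{3r}$. Testing \eqref{eq:W} with $\theta^5$ gives
\begin{align*}
\frac12\int u^{5/3}\theta^5&\le C\int u\theta^3(|w|+r^{-2})\\
&\le\frac14\int u^{5/3}\theta^5+C\int_{B_{4r}}(|w|+r^{-2})^{5/2}.
\end{align*}
Hence $\int_{B_{3r}}(u^{5/3}+|W|^{5/2})\le C_Ar^{-2}$. This is a scale-invariant bound on $W$ in $L^{5/2}$. Harnack's inequality for potentials in $L^p$ with $p>3/2$ \cite{Tr} yields
$$\sup_{B_{2r}}u\le C_A\inf_{B_{2r}}u\le C_Ar^{-3}.$$
Interior estimates for $\Delta w=-4\pi\rho$, and then for $\Delta u=Wu$, complete the proof.
\end{proof}

Taking $r=\ell(x)/16$, we obtain on $\{d\ge2\}$
\begin{equation}\label{eq:ptw}
u+|\nabla\omega|\le C\ell^{-3},\qquad|W|+|\gamma|+|\nabla\psi|^2\le C\omega,\qquad|\nabla\ell|\le C .
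\end{equation}
Bounds on $\nabla\omega$ and $\nabla\ell$ are always meant almost everywhere. In the tunneling region we need sharper constants.

\begin{lemma}\label{lem:tunnel}
There is a constant $\eps_0>0$ such that wherever $q\ge1/\eps_0$ and $u\ell^3\le\eps_0$, we have
\begin{equation}\label{eq:tunnel}
W\ge0.99\,\omega,\quad|\gamma|\le0.01\,\omega,\quad|\nabla\psi|^2\le1.01\,\omega,\quad|\nabla\omega|\le0.1\,\omega^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take any sequence of nuclear configurations, solutions and points $x$ along which $q(x)\to\infty$ and $u(x)\ell(x)^3\to0$. We use the coordinate $y$ defined by $x+\ell(x)y$. By Lemma \ref{lem:local}, the functions $\ell(x)^2w$ and $\psi-\psi(x)$ are locally bounded in $C^1$. In particular $\ell(x)^3u\to0$ locally uniformly. A subsequence of $\ell(x)^2w$ therefore converges in $C^1_{\rm loc}$ to an entire harmonic function. The limit is nonnegative by Lemma \ref{lem:global} and equals $1$ at the origin, so it is identically $1$. This gives the bounds on $W$, $\gamma$ and $\nabla\omega$ for late terms of the sequence.

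A subsequence of $u/u(x)$ converges in $C^1_{\rm loc}$ to a positive entire solution of $\Delta v=v$ with $v(0)=1$. For all $r>0$,
$$
\int_{\mathbb S^2}v(r\nu)\frac{\d\nu}{4\pi}=\frac{\sinh r}r,\qquad\int_{\mathbb S^2}v(r\nu)\,\nu\,\frac{\d\nu}{4\pi}=\frac{r\cosh r-\sinh r}{r^2}\,\nabla v(0).
$$
Letting $r\to\infty$, we find $|\nabla v(0)|\le1$. This gives the bound on $\nabla\psi$.
\end{proof}

\section{Covering of the exterior region}\label{sec:cover}

By \eqref{eq:ptw} there is a small constant $c_0$ with the following property. If $d(x)\ge4$, then on $B(x,3c_0\ell(x))$ each of the functions $\ell,d,q,u,u\ell^3$ is within a factor $2$ of its value at $x$. We choose a maximal disjoint family of balls $B(x_\alpha,c_0\ell(x_\alpha)/3)$ with $d(x_\alpha)\ge4$, and we put
$$\ell_\alpha=\ell(x_\alpha),\qquad q_\alpha=q(x_\alpha),\qquad B_\alpha=B(x_\alpha,c_0\ell_\alpha).$$
The balls $B_\alpha$ cover $\{d\ge4\}$, and the enlarged balls $3B_\alpha$ have bounded overlap. Let $\phi_\alpha$ be a standard cut-off function supported in $2B_\alpha$ and equal to $1$ on $B_\alpha$.

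The nuclei influence the solution directly in the region where $q$ is bounded. This region may contain many balls, but its boundary does not.

\begin{lemma}\label{lem:layer}
There is a constant $\Lambda_0$ such that for every $A$, at most $C_AK$ indices satisfy $\Lambda_0\le q_\alpha\le A$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of the corresponding centers. By disjointness, a ball of radius $A's$ contains at most $C_{A,A'}$ points of $\mathcal S$ with $d\ge s$. For $x\in\mathcal S$ let $R(x)$ be a nearest nucleus. We call $x$ {\em regular} if no nucleus has its distance to $R(x)$ in the interval $[d(x)/100,100d(x)]$.

\medskip\noindent{\bf Irregular points.} We order the nuclei so that each $R_j$ is a farthest one from its predecessors, as in \cite{Gonzalez}. Let $s_j$ be this distance, with $s_1=\infty$. Then $s_j$ is nonincreasing, and every nucleus is within distance $s$ of $\{R_j:s_j>s\}$.

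Let $x$ be irregular and $s=d(x)/300$. There is a nucleus $R'$ with $3s\le|R'-R(x)|\le100d(x)$. So $\{R_j:s_j>s\}$ contains two distinct points, within distance $s$ of $R(x)$ and of $R'$ respectively. The later of the two satisfies
$$d(x)/300<s_j\le101d(x),\qquad|x-R_j|\le102d(x).$$
For each $j$, at most $C_A$ points of $\mathcal S$ have these properties.

\medskip\noindent{\bf Regular points.} Let $\mathcal C(x)$ be the set of nuclei in $B(R(x),d(x)/100)$. Its diameter is smaller than its distance to the other nuclei. Two sets with this property are nested or disjoint, so at most $2K$ different sets occur. Fix one of them, and take one of its nuclei as the origin. Let $x,x'\in\mathcal S$ be regular points belonging to this set, with $|x'|\le|x|$. It suffices to show that $|x|\le C_A|x'|$.

On the shell $|x'|\le|y|\le2|x|$ we have $|y|/2\le d(y)\le|y|$. Let $|x'|\le s\le|x|$. If $\omega\le A's^{-2}$ at one point of the sphere $|y|=s$, then $\omega\le C_{A'}s^{-2}$ on the whole sphere, by a bounded number of applications of Lemma \ref{lem:local}.

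Let $g(s)$ be $s$ times the mean of $w$ over this sphere. Since $w$ is superharmonic, $g$ is concave on $[|x'|,2|x|]$. We have $g(|x|)\le C_A/|x|$ because $q(x)\le A$, and $g(2|x|)\ge-C/|x|$ by Lemma \ref{lem:global}. Concavity gives $g(|x'|)\le C_A/|x|$. If $|x|\ge C_A|x'|$, then $w\le|x'|^{-2}$ at some point of the sphere $|y|=|x'|$. This implies $q(x')\le C$ with $C$ independent of $A$, which is impossible if $\Lambda_0$ is large.
\end{proof}

Next we count the lumps of low density. The test functions are of the kind used for stable solutions of the Lane-Emden equation \cite{Farina}.

\begin{lemma}\label{lem:dilute}
If $\Lambda$ is a sufficiently large constant, then at most $C(k+1)$ indices satisfy
$$q_\alpha\ge\Lambda,\qquad\ell_\alpha\ge\Lambda,\qquad u(x_\alpha)\ell_\alpha^3\ge\eps_0/2 .$$
\end{lemma}

\begin{proof}
Let $A\ge1$ and $\Lambda\ge48A$. For such an index put $r_\alpha=A\ell_\alpha$. By Lemma \ref{lem:local}, we have $u\le C_A\ell_\alpha^{-3}$ and $\omega\le C_A\ell_\alpha^{-2}$ on $B(x_\alpha,3r_\alpha)$. So this ball contains at most $C_A$ centers. Moreover $\gamma\le-\frac12u^{2/3}$ on it if $\Lambda$ is large in terms of $A$.

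Let $\theta=[1-|\cdot-x_\alpha|/r_\alpha]_+$ and $f_\alpha=\theta^4$. By Young's inequality,
\begin{align*}
\int\rho\big(|\nabla f_\alpha|^2+\gamma f_\alpha^2\big)&\le\int\Big(16r_\alpha^{-2}u^2\theta^6-\frac12u^{8/3}\theta^8\Big)\\
&\le Cr_\alpha^{-5}-\frac14\int u^{8/3}\theta^8\le(CA^{-5}-c)\ell_\alpha^{-5}.
\end{align*}
We fix $A$ so that this is at most $-c\ell_\alpha^{-5}$. We also have $\fD(\rho f_\alpha)\le C\ell_\alpha^{-7}\le C\Lambda^{-2}\ell_\alpha^{-5}$.

Suppose that $n$ of the balls $B(x_\alpha,r_\alpha)$ are disjoint. By \eqref{eq:Quf}, after normalizing the $f_\alpha$,
$$Q\Big(\sum_\alpha t_\alpha uf_\alpha\Big)\le-|t|^2+\langle t,Mt\rangle$$
with a positive semidefinite matrix $M$ of trace at most $C\Lambda^{-2}n\le n/2$. At least $n/2$ eigenvalues of $M$ are less than $1$, and hence $n/2\le k+1$. Vitali's covering lemma finishes the proof.
\end{proof}

We fix such a $\Lambda\ge\max\{\Lambda_0,1/\eps_0\}$, so large that
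$$\Omega:=\{d>1,\ q>2\Lambda\}\subset\{d\ge8\}.$$
We call $\alpha$ {\em active} if $q_\alpha\ge\Lambda$ and $u(x_\alpha)\ell_\alpha^3\ge\eps_0/2$. An active index is {\em dilute} if $\ell_\alpha\ge\Lambda$, and {\em dense} otherwise. For active $\alpha$ we have $\int_{B_\alpha}\rho\ge c\ell_\alpha^{-3}$, so there are only finitely many dense indices. The bounds \eqref{eq:tunnel} hold on
$$\cF:=\Omega\setminus\bigcup_{\alpha\ {\rm active}}B_\alpha .$$

\section{Earnshaw instability}\label{sec:earnshaw}

The goal of this section is

\begin{lemma}[Number of lumps]\label{lem:count}
There are at most $C(K+k)$ active indices.
\end{lemma}

\subsection{A local identity}
Let $\cL=\Delta+2\nabla\psi\cdot\nabla$ and
$$
T(f)=\int\rho\Big[\frac12(\cL f)^2-\Big(\frac34W-\frac12|\nabla\psi|^2-\frac14\gamma\Big)|\nabla f|^2\Big].
$$

\begin{lemma}[Earnshaw identity]\label{lem:earnshaw}
Let $f$ be smooth with compact support away from the nuclei, and let $h_i=f\partial_iu+\frac12u\partial_if$. Then
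\begin{equation}\label{eq:earnshaw}
\sum_{i=1}^3Q(h_i)=\int\rho\Big[\frac12(\cL f)^2-\frac14|\nabla^2f|^2+\Big(\frac14\gamma-\frac12\Delta\psi\Big)|\nabla f|^2\Big]\le T(f).
\end{equation}
\end{lemma}

\begin{proof}
Subscripts on $f,\psi,w,W$ denote derivatives, and repeated indices are summed. We apply \eqref{eq:Quf} to $g_i=f\psi_i+\frac12f_i$. Since $\rho g_i=\frac12\partial_i(\rho f)$, the Coulomb term is
\begin{equation}\label{eq:coul}
4\sum_i\fD(\rho g_i)=2\pi\int\rho^2f^2 .
\end{equation}
For the gradient term we expand
\begin{align*}
\sum_i|\nabla g_i|^2={}&f^2\psi_{ij}\psi_{ij}+2f\psi_{ij}\psi_if_j+f\psi_{ij}f_{ij}\\
&+\psi_if_jf_{ij}+|\nabla\psi|^2|\nabla f|^2+\tfrac14|\nabla^2f|^2
\end{align*}
and integrate against $\rho$. From $W=\Delta\psi+|\nabla\psi|^2$ we get $\partial_j(\rho\psi_{ij})=\rho W_i$. Hence the first three terms give
$$-\int\rho(f^2\psi_i+ff_i)W_i-\int\rho\psi_{ij}f_if_j .$$
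The next two give $-\frac12\int\rho\Delta\psi|\nabla f|^2$.

Now we insert $W_i=w_i+\gamma\psi_i$. The part containing $w$ equals $\frac12\int\rho f^2\Delta w=-2\pi\int\rho^2f^2$, which cancels \eqref{eq:coul}. The part containing $\gamma$, added to $\sum_i\int\gamma\rho g_i^2$, leaves $\frac14\int\gamma\rho|\nabla f|^2$. The equality in \eqref{eq:earnshaw} then follows from Bochner's formula
$$
\int\rho(\cL f)^2=-\int\rho f_i(\cL f_i+2\psi_{ij}f_j)=\int\rho\big(|\nabla^2f|^2-2\psi_{ij}f_if_j\big).
$$
For the inequality we use $\Delta\psi=W-|\nabla\psi|^2$ and $\int\rho|\nabla^2f|^2\ge\int W\rho|\nabla f|^2$. The latter is \eqref{eq:gsr} applied to each $f_i$.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $E$ be a finite-dimensional space of functions supported in $\{d\ge4\}$, with $\int\rho(f^2+|\nabla f|^2+|\nabla^2f|^2)<\infty$ for all $f\in E$. If $T$ is negative definite on $E$, then $\dim E\le3(k+1)$.
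\end{lemma}

\begin{proof}
By \eqref{eq:ptw} the coefficients of $T$ are bounded on $\{d\ge2\}$. After cutting off and mollifying a basis, we may assume that Lemma \ref{lem:earnshaw} applies to all $f\in E$. The form $Q$ is nonnegative on a subspace of $H^1$ of codimension at most $k+1$. If $\dim E>3(k+1)$, then some $0\ne f\in E$ has $h_1,h_2,h_3$ in this subspace. This contradicts \eqref{eq:earnshaw}.
\end{proof}

\subsection{Dense lumps}
We will construct functions that are almost constant on each cluster of dense lumps and harmonic in between, with respect to the weight
$$\sigma=\omega\rho .$$
This weight is chosen because the negative part of $T(f)$ on $\cF$ is of the size $\int\sigma|\nabla f|^2$.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $A$ be a large constant, to be fixed at the end, and let $D$ be much larger, depending on $A$.

\medskip\noindent{\bf Step 1. Clusters.} We call a dense index {\em remote} if $d(x_\alpha)\ge D$. At most $C_AK$ dense indices are not remote. If $\alpha$ is remote, then $3B_\alpha\subset B(x_\alpha,A/2)$. Moreover $B(x_\alpha,A)\subset\Omega$, because $\ell\le CA$ on this ball.

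We join two remote indices if their centers are within distance $2A$. Let $I_1,\dots,I_n$ be the connected components. Suppose that the component of $\alpha$ has a center outside $B(x_\alpha,D/8)$. Then every shell of width $2A$ around $x_\alpha$, up to the radius $D/8$, contains the center of a ball of mass at least $c$. So the left side of \eqref{eq:green} at $x_\alpha$ is at least $cA^{-1}\log(D/A)$, which is impossible for large $D$. Hence each component has at most $C_A$ elements. In view of Lemma \ref{lem:dilute}, it suffices to prove that $n\le C(K+k)$.

\medskip\noindent{\bf Step 2. Trial functions.} Let $P_i$ be the characteristic function of $\bigcup_{\alpha\in I_i}2B_\alpha$ and let $P=\sum_iP_i$. These sets are disjoint, and $\omega\ge c$ on them. Let $\mathcal H$ be the space of all $\chi\in H^1_{\rm loc}(\R^3)$ that vanish a.e.\ outside $\Omega$ and satisfy $\int\sigma|\nabla\chi|^2<\infty$. By Poincar\'e's inequality, it is a Hilbert space with this quadratic form. For $t\in\R^n$ let $\chi\in\mathcal H$ be the unique minimizer of
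$$
J=\int\sigma|\nabla\chi|^2+\sum_i\int\sigma P_i(\chi-t_i)^2 .
$$
From now on $J$ denotes the minimal value, which is positive for $t\ne0$. With $s=\sum_iP_i(\chi-t_i)$ we have
\begin{equation}\label{eq:chi}
\int\sigma(\nabla\chi\cdot\nabla g+sg)=0\qquad\forall g\in\mathcal H .
\end{equation}
In particular $\chi\in H^2_{\rm loc}(\Omega)$, and in $\Omega$
\begin{equation}\label{eq:Lchi}
\cL\chi=s-\omega^{-1}\nabla\omega\cdot\nabla\chi .
\end{equation}
The minimizer is linear in $t$, say $\chi=\sum_it_i\chi_i$. By truncation, $\chi_i\ge0$ and $\chi_0:=1-\sum_{i\ge1}\chi_i\ge0$.

\medskip\noindent{\bf Step 3. The penalty is small.} Let $\alpha\in I_i$ and $g=1-\chi_i$. In $B(x_\alpha,A)$ we have $P=P_i$ and $\dv(\sigma\nabla g)=\sigma Pg$. We test this with $\theta^2g$, where $\theta$ is supported in $B(x_\alpha,A)$, equals $1$ on $B(x_\alpha,A/2)$, and has $|\nabla\theta|\le C/A$. Using $0\le g\le1$ and \eqref{eq:green}, we find
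$$
\int_{2B_\alpha}\sigma g^2\le\int\sigma|\nabla\theta|^2\le CA^{-2}\int_{B(x_\alpha,A)}\rho\le CA^{-1}.
$$
On $3B_\alpha$ we have $c\le\sigma\le C$. So Harnack's inequality \cite[Theorem 8.20]{GT} gives
\begin{equation}\label{eq:delta}
1-\chi_i\le\delta:=CA^{-1/2}\quad\text{on }\{P_i=1\}.
\end{equation}

Put $t_0=0$ and $b_{ij}=\int\sigma P_i\chi_j\ge0$ for $i\ge1$, $j\ge0$. By \eqref{eq:chi}, $b_{ij}=\int\sigma(\nabla\chi_i\cdot\nabla\chi_j+P\chi_i\chi_j)$ is symmetric in $i,j\ge1$, and
$$
J=\sum_it_i^2\int\sigma P_i-\sum_{i,j\ge1}b_{ij}t_it_j=\sum_{i\ge1}b_{i0}t_i^2+\frac12\sum_{i,j\ge1}b_{ij}(t_i-t_j)^2 .
$$
By the Cauchy-Schwarz inequality,
$$(\chi-t_i)^2=\Big(\sum_{j\ge0,\,j\ne i}\chi_j(t_j-t_i)\Big)^2\le(1-\chi_i)\sum_{j\ge0}\chi_j(t_j-t_i)^2 .$$
Multiplying by $\sigma P_i$, integrating, and using \eqref{eq:delta}, we obtain
\begin{equation}\label{eq:s}
\int\sigma s^2\le2\delta J .
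\end{equation}

\noindent{\bf Step 4. Exceptional balls.} We call $\alpha$ {\em exceptional} if it is dilute, or dense but not remote, or if $\Lambda\le q_\alpha\le16\Lambda$. By Lemmas \ref{lem:layer} and \ref{lem:dilute} there are at most $C_A(K+k)$ such indices. For each of them we cover $2B_\alpha$ by $C\delta^{-3}$ disjoint cubes of side $\delta c_0\ell_\alpha$ contained in $3B_\alpha$. We require that $\chi$ has mean zero on all these cubes. This defines a subspace $E\subset\R^n$ with
\begin{equation}\label{eq:dimE}
\dim E\ge n-C_A(K+k).
\end{equation}
Let $t\in E$. Since $\omega$ and $\sigma$ are comparable to constants on $3B_\alpha$, Poincar\'e's inequality and the bounded overlap give
\begin{equation}\label{eq:poinc}
\sum_{\alpha\ {\rm exceptional}}\int_{2B_\alpha}\omega\sigma\chi^2\le C\delta^2J .
\end{equation}
For exceptional $\alpha$ we take $g=\phi_\alpha^2\chi$ in \eqref{eq:chi} and get
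$$\int_{B_\alpha}\sigma|\nabla\chi|^2\le C\int_{2B_\alpha}\sigma(\omega\chi^2+s^2).$$
For $\alpha\in I_i$ we take $g=\phi_\alpha^2(\chi-t_i)$ and get
$$\int_{B_\alpha}\sigma|\nabla\chi|^2\le C\int_{2B_\alpha}\sigma s^2 .$$
Let $\mathcal X$ be the union of all exceptional and all remote balls $B_\alpha$. Then $\Omega\setminus\mathcal X\subset\cF$, and by \eqref{eq:s} and \eqref{eq:poinc},
\begin{equation}\label{eq:X}
\int_{\mathcal X}\sigma|\nabla\chi|^2\le C\delta J .
\end{equation}
The constants in \eqref{eq:delta}, \eqref{eq:poinc} and \eqref{eq:X} do not depend on $A$.

\medskip\noindent{\bf Step 5. Conclusion.} Let
$$f=\zeta\chi,\qquad\zeta=1-\prod_{q_\alpha>16\Lambda}(1-\phi_\alpha).$$
Then $|\nabla\zeta|^2+|\nabla^2\zeta|\le C\omega$, and $\zeta=1$ near every point of $\Omega$ outside the exceptional balls. If $q_\alpha>16\Lambda$, then $3B_\alpha\subset\Omega$. Since $\chi$ and $s$ are bounded, interior estimates for \eqref{eq:Lchi} on these balls show that $f$ has the integrability required in Lemma \ref{lem:dim}.

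On $\Omega\setminus\mathcal X$, by \eqref{eq:tunnel} and \eqref{eq:Lchi}, the integrand of $T(f)$ is at most
$$\rho s^2+(0.01-0.235)\sigma|\nabla\chi|^2\le C\sigma s^2-\tfrac15\sigma|\nabla\chi|^2 .$$
On $\mathcal X$, by \eqref{eq:ptw}, it is at most $C\sigma(s^2+|\nabla\chi|^2)$, with an additional term $C\omega\sigma\chi^2$ on the exceptional balls. From \eqref{eq:s}, \eqref{eq:poinc} and \eqref{eq:X} we conclude that
$$T(f)\le-\Big(\frac15-C\delta\Big)J\qquad\forall t\in E .$$
We fix $A$ so large that $C\delta<1/5$. Then $t\mapsto f$ is injective on $E$, and Lemma \ref{lem:dim} gives $\dim E\le3(k+1)$. Together with \eqref{eq:dimE} this yields $n\le C(K+k)$.
\end{proof}

\section{Force balance in an atom}\label{sec:force}

We first separate off the charge near the nuclei. Let $0\le\zeta_0\le1$ be smooth, with $\zeta_0=0$ on $\{d\le4\}$, $\zeta_0=1$ on $\{d\ge5\}$, and $|\nabla\zeta_0|+|\Delta\zeta_0|\le C$. Put
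$$\rho_e=\zeta_0\rho,\qquad M=\int\rho_e .$$
Since $-\Delta w=4\pi(\rho-\sum_jZ_j\delta_{R_j})$, Lemma \ref{lem:global} gives, for any $K$,
\begin{equation}\label{eq:core}
N-Z=M+\frac1{4\pi}\int w\Delta\zeta_0\le M+CK .
\end{equation}

In the rest of this section $K=1$ and $R_1=0$. Let $\Phi=\rho_e*|x|^{-1}$ and write $w=\mu+\Phi+w_c$. Computing $\Delta((1-\zeta_0)w)$, we see that
$$w_c=(1-\zeta_0)w-\frac1{4\pi}(2\nabla\zeta_0\cdot\nabla w+w\Delta\zeta_0)*|x|^{-1}.$$
Hence, by \eqref{eq:ptw} and $\mu\ge0$,
\begin{equation}\label{eq:Phi}
|\nabla w_c(x)|\le C|x|^{-2},\qquad\Phi(x)\le\omega(x)+C|x|^{-1}\qquad\forall|x|\ge10 .
\end{equation}
As $\rho_e$ is bounded, it follows that $\Phi\le C$ on all of $\R^3$.

Let $n\ge1$ be an upper bound for the number of active indices, and let
$$I(s)=\iint_{|x-y|\ge s}\frac{\rho_e(x)\rho_e(y)}{|x-y|}\d x\d y .$$
The next lemma says that the long-range repulsion has to be balanced by the tension in lumps of low density.

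\begin{lemma}\label{lem:force}
For all $L\ge10$ we have
\begin{align}
I(60nL)&\le CnL^{-5}+C\int_{|x|\ge nL}\frac{\rho_e(x)}{|x|}\d x,\label{eq:I1}\\
I(e^{CL^2})&\le CnL^{-5}+C .\label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Let $r_0\ge L$. Let $\mathcal I$ be the set of active $\alpha$ with $\ell_\alpha\le L$ and $|x_\alpha|\ge r_0$. The {\em initial balls} are the closures of $B(0,3r_0)$ and of $B(x_\alpha,2L)$ for $\alpha\in\mathcal I$. Let $\mathcal U$ be their union.

\medskip\noindent{\bf Step 1. The stress outside $\mathcal U$.} There is a Lipschitz function $0\le\theta\le1$ that equals $1$ outside $\mathcal U$, vanishes on $B(0,2r_0)$ and on $B(x_\alpha,L)$ for $\alpha\in\mathcal I$, and satisfies $\int|\nabla\theta|^8\le CnL^{-5}$. Testing \eqref{eq:W} with $u\theta^8$ gives
$$\int\theta^8W\rho\le16\int\rho\theta^6|\nabla\theta|^2 .$$
On $\{d\ge4\}$ we have $cu^{8/3}\le\omega\rho\le2W\rho+C\ell^{-8}\1_{\cF^c}$, by \eqref{eq:ptw} and \eqref{eq:tunnel}. So Young's inequality yields
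\begin{equation}\label{eq:stress}
\int_{\mathcal U^c}\omega\rho\le C\int|\nabla\theta|^8+C\int_{\cF^c}\theta^8\ell^{-8}\le CnL^{-5}.
\end{equation}
Here we used that $\theta$ vanishes on all active balls with $\ell_\alpha\le L$, and that $\ell\ge|x|/(2\Lambda)$ outside $\Omega$.

\medskip\noindent{\bf Step 2. A monotone vector field.} We use the ball growth of Jerrard and Sandier \cite{Jerrard,Sandier}. Start from the initial balls at time $t=0$, and let all radii grow like $e^t$ with fixed centers. Whenever two balls meet, replace them by one ball that contains both and whose radius is the sum of their radii. For $0\le t\le1$ this gives families of disjoint balls with increasing union. The radius of each ball is $e^t$ times its {\em weight}, by which we mean the sum of the radii of the initial balls merged into it. Let $r_*$ be the largest radius at $t=1$.

Let $X_t(x)$ be the center of the ball containing $x$ at time $t$, and let $X_t(x)=x$ if there is no such ball. If the balls are $B(c_i,r_i)$, then $X_t$ is a.e.\ the gradient of
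$$\tfrac12|x|^2+\tfrac12\sum_i\big[r_i^2-|x-c_i|^2\big]_+ .$$
This function is convex, being the maximum of $\frac12|x|^2$ and of affine functions. Thus $X=\int_0^1X_t\d t$ is monotone. It is constant on each initial ball, and $|X(x)-x|\le r_*$.

Consider a time interval of length $\tau$ without merging, in which a ball with center $c$ grows from radius $r$ to $r'$. This ball contributes
$$-(x-c)\min\big\{\tau,\log_+(r'/|x-c|)\big\}$$
to $X(x)-x$. The derivative of this term is at most $\tau\1(|x-c|<r')+\1(r<|x-c|<r')$ in norm. All the annuli that occur are disjoint, so $X$ is Lipschitz with constant $3$. After subtracting a constant, $X=0$ on $B(0,3r_0)$.

\medskip\noindent{\bf Step 3. The virial identity.} By \eqref{eq:W}, the tensor
$$\mathbb S=2\nabla u\otimes\nabla u-\Big(|\nabla u|^2+w\rho+\tfrac35a\rho^{5/3}-\tfrac34\rho^{4/3}\Big){\rm Id}$$
satisfies $\dv\mathbb S=-\rho\nabla w$ away from the nucleus. By \eqref{eq:ptw}, $|\mathbb S|\le C\omega\rho$ on $\{d\ge2\}$. Testing with $X$ and symmetrizing the Coulomb term, we get
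\begin{align*}
&\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\rho_e(x)\rho_e(y)\d x\d y\\
&\qquad\qquad=\int\rho X\cdot\nabla w_c-\int\mathbb S:\nabla X .
\end{align*}
(One first cuts off $X$ at infinity and then uses dominated convergence.) The numerator on the left is nonnegative, and it is at least $|x-y|^2/2$ when $|x-y|\ge4r_*$. So \eqref{eq:Phi} and \eqref{eq:stress} give
\begin{equation}\label{eq:vir}
I(4r_*)\le CnL^{-5}+C\int_{|x|\ge r_0}\frac{\rho_e(x)}{|x|}\d x .
\end{equation}
For $r_0=nL$ we have $r_*\le5enL$, and \eqref{eq:I1} follows.

\medskip\noindent{\bf Step 4. The merged balls are small.} Now let $r_0=L^2$. By \eqref{eq:vir} and $\Phi(0)\le C$, the bound \eqref{eq:I2} will follow once we show that $\log r_*\le CL^2$.

We follow the largest final ball backwards in time, choosing the heavier constituent at each merging. (Nested clusters of this kind are used in bootstrap percolation \cite{AL}.) The weight drops by at most a factor $2$ at each step, and it ends at a value not exceeding $3L^2$. Hence, for the integers $j$ with $6L^2\le4^j\le r_*/(2e)$, we find increasing groups $G_j$ of initial balls. The group $G_j$ has weight in $[4^j,2\cdot4^j]$ and lies in a ball of radius $C4^j$. In particular $G_j\setminus G_{j-1}$ contains at least $c4^j/L$ of the balls indexed by $\mathcal I$.

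Let $\lambda_j$ be the largest value of $\ell_\alpha$ among the balls of $G_j$ indexed by $\mathcal I$, and let $y_j$ be a center at which it is attained. Then $\lambda_j\in[c,L]$. Each $B_\alpha$ belonging to $G_i$ has mass at least $c\lambda_i^{-3}$. Since $|y_j|\ge L^2$, \eqref{eq:Phi} gives
$$\frac cL\sum_{i>j}\lambda_i^{-3}\le\Phi(y_j)\le C\lambda_j^{-2}.$$
Thus at most $1+CL\lambda$ values of $j$ have $\lambda_j\in(\lambda/2,\lambda]$. Summing over $\lambda=L,L/2,L/4,\dots$, down to $\lambda$ of order one, we find that $j$ takes at most $CL^2$ values. This proves $\log r_*\le CL^2$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In both proofs we may assume that $N>Z$ and $k<\infty$. By \eqref{eq:core}, it suffices to bound $M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\cF$ we have $W\ge\omega/2\ge cu$. On the rest of $\{d\ge4\}$ we have $\rho+|W|u\le C\ell^{-5}$. Therefore
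$$\rho\le C\Delta u+C\ell^{-5}\1_{\cF^c}\qquad\text{on }\{d\ge4\}.$$
We multiply this by $\zeta_0\,\theta(\cdot/R)$, where $\theta$ is a cut-off function equal to $1$ near the origin, and integrate by parts. The term $R^{-2}\int u\,(\Delta\theta)(\cdot/R)$ is $O(R^{-1/2})$ because $u\in L^2$. Letting $R\to\infty$, we obtain
$$M\le C\int u|\Delta\zeta_0|+C\int_{\{d\ge4\}\setminus\Omega}\ell^{-5}+C\sum_{\alpha\ {\rm active}}\ell_\alpha^{-2}.$$
The first term is at most $CK$. So is the second, since $\ell\ge d/(2\Lambda)$ outside $\Omega$ and $\int_{d\ge4}d^{-5}\le CK$. The third is at most $C(K+k)$ by Lemma \ref{lem:count}. Hence $N\le Z+C(K+k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atom}]
By Lemma \ref{lem:count} we can take $n=C(k+1)$ in Lemma \ref{lem:force}, and by Theorem \ref{thm:main} we may assume that $n$ is large. Let $L_0=c\sqrt{\log n}$, with $c$ so small that \eqref{eq:I2} gives $I(\sqrt n)\le CnL_0^{-5}$. Put $L_j=2^jL_0$.

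We split $M^2=\iint\rho_e(x)\rho_e(y)\d x\d y$ according to the size of $|x-y|$. Since $\Phi\le C$, the pairs with $|x-y|\le\sqrt n$ contribute at most $CM\sqrt n$. Using \eqref{eq:I1}, we obtain
\begin{align*}
M^2&\le CM\sqrt n+60nL_0\,I(\sqrt n)+\sum_{j\ge0}120nL_j\,I(60nL_j)\\
&\le CM\sqrt n+Cn^2L_0^{-4}+C\int\rho_e(x)\sum_{j:\,nL_j\le|x|}\frac{nL_j}{|x|}\d x\\
&\le CM\sqrt n+Cn^2(\log n)^{-2}.
\end{align*}
Therefore $M\le Cn/\log n$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, J. Phys. A 21 (1988), 3801--3813.

\bibitem{BL} R. Benguria and E. H. Lieb, The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, J. Phys. B 18 (1985), 1045--1059.

\bibitem{BDM} D. Bonheure, J. Di Cosmo and C. Mercuri, Concentration on circles for nonlinear Schr\"odinger-Poisson systems with unbounded potentials vanishing at infinity, arXiv:1009.2595.

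\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CW} L. Chen and Y. Wu, A complete resolution of the ionization conjecture in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory, arXiv:2610.09997.

\bibitem{DMZ} M. del Pino, M. Musso and A. Z\'u\~niga, Delaunay-like compact equilibria in the liquid drop model, preprint (2024).

\bibitem{Earnshaw} S. Earnshaw, On the nature of the molecular forces which regulate the constitution of the luminiferous ether, Trans. Camb. Phil. Soc. 7 (1842), 97--112.

\bibitem{Farina} A. Farina, On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.

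\bibitem{FNV} R. L. Frank, P. T. Nam and H. Van Den Bosch, The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory, Comm. Pure Appl. Math. 71 (2018), 577--614.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{Gonzalez} T. F. Gonzalez, Clustering to minimize the maximum intercluster distance, Theoret. Comput. Sci. 38 (1985), 293--306.

\bibitem{Jerrard} R. L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, Ann. of Math. 98 (1973), 427--450.

\bibitem{LeBris} C. Le Bris, Some results on the Thomas-Fermi-Dirac-von Weizs\"acker model, Differential Integral Equations 6 (1993), 337--353.

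\bibitem{Lieb} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, Phys. Rev. A 29 (1984), 3018--3028.

\bibitem{LiSe} E. H. Lieb and R. Seiringer, The Stability of Matter in Quantum Mechanics, Cambridge University Press, 2010.

\bibitem{Lions} P.-L. Lions, Solutions of Hartree-Fock equations for Coulomb systems, Comm. Math. Phys. 109 (1987), 33--97.

\bibitem{LO} J. Lu and F. Otto, Nonexistence of a minimizer for Thomas-Fermi-Dirac-von Weizs\"acker model, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{NV} P. T. Nam and H. Van Den Bosch, Nonexistence in Thomas-Fermi-Dirac-von Weizs\"acker theory with small nuclear charges, arXiv:1603.07368.

\bibitem{OpenAI} OpenAI, Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms, preprint (September 2026), github.com/openai/math.

\bibitem{RV} D. Ruiz and G. Vaira, Cluster solutions for the Schr\"odinger-Poisson-Slater problem around a local minimum of the potential, arXiv:0904.4105.

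\bibitem{Sandier} E. Sandier, Lower bounds for the energy of unit vector fields and applications, J. Funct. Anal. 152 (1998), 379--403.

\bibitem{Sol90} J. P. Solovej, Universality in the Thomas-Fermi-von Weizs\"acker model of atoms and molecules, Comm. Math. Phys. 129 (1990), 561--598.

\bibitem{Sol03} J. P. Solovej, The ionization conjecture in Hartree-Fock theory, Ann. of Math. 158 (2003), 509--576.

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Wu} S. Wu, Uniform ionization bounds in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory, arXiv:2611.30418.

\end{thebibliography}

\end{document}
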